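\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title{Intrinsic formality characterises real projective groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'al and Quick proved that real projective groups have intrinsically formal cohomology. We show that the mod $p$ Galois cohomology of a field containing a primitive $p$-th root of unity is intrinsically formal if and only if its maximal pro-$p$ Galois group is real projective. We also determine when all algebraic extensions of such a field have formal Galois cochains, and when all closed subgroups of a pro-$p$ group have intrinsically formal cohomology. No finite generation is assumed.
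\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous homomorphism $\phi$ from a profinite group $G$ to a finite group $M$, and a surjection $\widetilde M\to M$ of finite groups. The task of lifting $\phi$ to $\widetilde M$ is an {\it embedding problem}. It is called {\it real} if each nontrivial image under $\phi$ of an involution lifts to an involution of $\widetilde M$.

\begin{defn}[Haran--Jarden \cite{HJ}]
A profinite group is {\it real projective} if all its real embedding problems are solvable and some open subgroup contains no involution.
\end{defn}

\begin{defn}
A differential graded algebra is {\it formal} if a chain of quasi-isomorphisms joins it to its cohomology. A graded algebra is {\it intrinsically formal} if it is not the cohomology of any non-formal differential graded algebra. We call a pro-$p$ group $G$ {\it formal} if its continuous cochain algebra $C^*(G,\F_p)$ is formal.
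\end{defn}

P\'al and Quick proved that $H^*(G,\F_p)$ is intrinsically formal when $G$ is real projective \cite[Theorem 1.3 and Remark 1.4]{PQ1}. Our main result strengthens their theorem to an equivalence for Galois groups. We write $\Gamma(F)$ for the absolute Galois group of a field $F$, and $\Gamma_p(F)$ for its maximal pro-$p$ quotient.

\begin{thm}\label{thm:main}
Let $F$ be a field containing a primitive $p$-th root of unity. Put $F'=F(\sqrt{-1})$ if $p=2$, and $F'=F$ otherwise. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $H^*(F,\F_p)$ is intrinsically formal;
\item[$(ii)$] $\Gamma_p(F)$ is real projective;
\item[$(iii)$] the Brauer group of $F'$ has no element of order $p$.
\end{enumerate}
\end{thm}

For $p=2$ this covers every field of characteristic different from $2$. Over an arbitrary field we obtain:

\begin{cor}\label{cor:vcd}
A field $F$ has virtual cohomological dimension $\le 1$ if and only if $H^*(E,\F_p)$ is intrinsically formal for all finite extensions $E/F$ and all primes $p$.
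\end{cor}

The proof uses very little about fields. Call $\rho\in H^1(G,\F_2)$ a {\it Wu class} of the pro-$2$ group $G$ if $\chi\cup\chi=\rho\cup\chi$ for all $\chi\in H^1(G,\F_2)$. Call it {\it hereditary} if it restricts to a Wu class of every closed subgroup. The Kummer class of $-1$ is a hereditary Wu class of $\Gamma_2(F)$.

\begin{thm}\label{thm:groups}
Let $G$ be a pro-$p$ group.
\begin{enumerate}
\item[$(i)$] For odd $p$, the algebra $H^*(G,\F_p)$ is intrinsically formal if and only if $G$ is free.
\item[$(ii)$] For $p=2$, the group $G$ is real projective if and only if it has a Wu class and $H^*(G,\F_2)$ is intrinsically formal.
\item[$(iii)$] For any $p$, all closed subgroups of $G$ have intrinsically formal mod $p$ cohomology if and only if $G$ is real projective or $G\cong\Z/2\times\Z/2$.
\end{enumerate}
\end{thm}

Here is the idea. If $G$ is formal, then $\F_p[[G]]$ is graded by a theorem of Positselski \cite{Po}, so it has an Euler derivation. We view this derivation as a cocycle on $G$ whose values are measures on $G$. Integrating class functions against the cocycle constrains the cup product. Pushing the cocycle forward along a power map gives a derivation of high degree, which we use to deform $\F_p[[G]]$ without changing its cohomology. Both the role of the Euler derivation in formality (see \cite{Lu}) and the decomposition of the Hochschild theory of a group algebra along conjugacy classes (see \cite{Bu}) are classical.

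We now turn to formality itself. Hopkins and Wickelgren \cite[Question 1.4]{HW} asked whether $C^*(\Gamma(F),\F_2)$ is always formal. It is not; see \cite{Po}, \cite{MS} and \cite{PQ4} for counterexamples. The closest work to ours is \cite[Theorems 1.2 and 1.8]{PQ3}, where P\'al and Quick compute the first obstruction to formality for all pro-$p$ groups of elementary type. These groups are finitely generated, and the computation follows their recursive construction.

The fields of virtual cohomological dimension $\le1$ treated in \cite{PQ1} remain formal after every algebraic extension. We determine all fields with this property. Let
\[
K=\langle a,b\mid a^2=b^2\rangle\cong\Z_2\rtimes_{-1}\Z_2
\]
be the pro-$2$ Klein bottle group.

\begin{thm}\label{thm:hereditary}
Let $F$ be a field containing a primitive $p$-th root of unity. Then $C^*(\Gamma(E),\F_p)$ is formal for every algebraic extension $E/F$ if and only if a Sylow $p$-subgroup of $\Gamma(F)$ is
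\begin{enumerate}
\item[$(a)$] real projective, or
\item[$(b)$] the direct product of a torsion-free abelian pro-$p$ group and a free pro-$p$ group, or
\item[$(c)$] isomorphic to $K$, with $p=2$.
\end{enumerate}
For $p=2$ and $F$ formally real, this holds if and only if $\mathrm{cd}_2(F(\sqrt{-1}))\le1$.
\end{thm}

Our methods also answer the question of Hopkins and Wickelgren for each individual Pythagorean field.

\begin{thm}\label{thm:pyth}
Let $F$ be a formally real field.
\begin{enumerate}
\item[$(i)$] If $C^*(\Gamma(F),\F_2)$ is formal, then $F$ has the strong approximation property: every open and closed set of orderings is the set on which some element of $F^\times$ is negative.
\item[$(ii)$] If $F$ is Pythagorean, then $C^*(\Gamma(F),\F_2)$ is formal if and only if $\Gamma_2(F)$ is real projective.
\end{enumerate}
\end{thm}

\begin{rem}
We do not classify all individual fields with formal cochains. This problem differs from the one solved in Theorem \ref{thm:hereditary}, because formality does not pass to closed subgroups; see Proposition \ref{prop:bad}.
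\end{rem}

\subsection*{Contents}
Sections \ref{sec:real} and \ref{sec:def} collect the facts we need on real projective groups and on Koszul algebras. Section \ref{sec:euler} studies the Euler cocycle. In Section \ref{sec:intrinsic} we construct deformations and prove the first two parts of Theorem \ref{thm:groups}. Section \ref{sec:her} contains the group theory behind Theorem \ref{thm:hereditary}, and Section \ref{sec:herint} proves the last part of Theorem \ref{thm:groups}. The results on fields are deduced in Section \ref{sec:fields}.

\section{Real projective groups and Wu classes}\label{sec:real}

\begin{notn}
We write $\F=\F_p$ and omit these coefficients from cohomology. Subgroups of profinite groups and ideals of profinite algebras are closed, maps between profinite objects are continuous, and $*$ is the free pro-$p$ product. Cup products are written by juxtaposition, and pointwise products of functions with a dot.

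For a pro-$p$ group $G$ let $V=V(G)=G/\Phi(G)$ be the dual of $H^1(G)$, and let $\bar g\in V$ be the image of $g\in G$. The completed tensor product $V\hot V$ is the space of bilinear forms on $H^1(G)$. Let $R=R(G)$ be the subspace of forms that factor through the cup product. A form $r$ is {\it alternating} if $r(\xi,\xi)=0$ for all $\xi$. We have
\begin{align}
\bar g\wedge\bar h:=\bar g\otimes\bar h-\bar h\otimes\bar g&\in R\quad\text{if }gh=hg,\label{eq:torus}\\
\bar g\otimes\bar g+\bar h\otimes\bar h&\in R\quad\text{if $p=2$ and }g^2=h^2,\label{eq:klein}
\end{align}
by evaluation on the bar cycles $[g|h]-[h|g]$ and $[g|g]+[h|h]$.
\end{notn}

\begin{lemma}\label{lem:iso}
Let $G'\to G$ be a homomorphism of pro-$p$ groups which maps $V(G')$ bijectively to $V(G)$, and $R(G')$ onto $R(G)$. If $H^2(G)$ is spanned by products, then $G'\to G$ is an isomorphism.
\end{lemma}
\begin{proof}
The induced map is bijective on $H^1$ and injective on $H^2$, so \cite[Proposition 1.6.15]{NSW} applies.
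\end{proof}

\begin{thm}[{Haran \cite[Proposition 2.2]{Ha}}]\label{thm:haran}
A profinite group is real projective exactly when it has an open subgroup of index $\le2$ and cohomological dimension $\le 1$, and the centraliser of each involution has order $2$.
\end{thm}

Thus subgroups of real projective groups are real projective. For odd $p$, the real projective pro-$p$ groups are the free ones.

For an $\F_2$-vector space $J$ and a unital Boolean ring $B$, let $J_*\sqcap B_*$ be the graded algebra with components $\F_2,\ J\oplus B,\ B,\ B,\ldots$ in which $J$ annihilates all elements of positive degree and the other products are those of $B$. It is Koszul, hence quadratic \cite[Proposition 6.6]{PQ1}.

\begin{thm}[P\'al--Quick]\label{thm:PQ}
\begin{enumerate}
\item[$(i)$] The mod $p$ cohomology of a real projective group is intrinsically formal \cite[Theorem 1.3 and Remark 1.4]{PQ1}.
\item[$(ii)$] A pro-$2$ group is real projective if and only if its cohomology has the form $J_*\sqcap B_*$ \cite[Theorem 1.6]{PQ2}.
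\end{enumerate}
\end{thm}

In particular a real projective pro-$2$ group has a Wu class, namely the unit of $B$ placed in degree one.

\begin{lemma}\label{lem:wu}
Let $\rho$ be a Wu class of a pro-$2$ group $G$, and let $N=\ker\rho$.
\begin{enumerate}
\item[$(i)$] If $g$ and $h$ commute, then $\rho(g)\psi(h)=\psi(g)\rho(h)$ for all $\psi\in H^1(G)$.
\item[$(ii)$] Suppose that $\rho$ is hereditary. Then $N$ is torsion-free, and an abelian subgroup containing an element $h\notin N$ equals $\langle h\rangle$. The group $G$ is real projective if and only if $N$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, evaluate $\psi^2=\rho\psi$ on $\bar g\wedge\bar h$. In $(ii)$, the group $N$ is torsion-free because $0$ is not a Wu class of $\Z/2$. Part $(i)$, applied to an abelian subgroup containing $h$, shows that all its characters are multiples of $\rho$. So it is generated by $h$. Hence centralisers of involutions have order $2$, and $G$ is real projective if $N$ is free. Conversely, if $G$ is real projective, then $N$ is real projective and torsion-free. It is therefore projective, and so free.
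\end{proof}

\section{Formality and deformations of Koszul algebras}\label{sec:def}

By a {\it local algebra} we mean an inverse limit $L$ of finite augmented $\F$-algebras with nilpotent augmentation ideals. Let $I$ be its augmentation ideal, let $I^n$ be the closed powers of $I$, and put $\gr L=\prod_n I^n/I^{n+1}$. Let $C^*(L)$ be the cobar construction of the coalgebra dual to $L$. For $L=\F[[G]]$ this is the algebra of normalised cochains of $G$.

For a quadratic algebra $H^*$, let $V$ be the dual of $H^1$, and let $R\subset V\hot V$ be the dual of $H^2$. The {\it completed quadratic dual} of $H^*$ is the local algebra
\[
Q(H^*)=\widehat T(V)/(R)=\prod_{n\ge0}Q_n,\qquad Q_1=V,
\]
where $\widehat T(V)$ is the completed tensor algebra. The next result is due to Positselski; see \cite[Theorem 6.2]{Po}. We recall the argument in the form we need.

\begin{prop}\label{prop:pos}
Let $L$ be a local algebra.
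\begin{enumerate}
\item[$(i)$] If $C^*(L)$ is formal, then its cohomology $H^*$ is Koszul, and there is an isomorphism $L\cong Q(H^*)$ inducing the identity on $V=I/I^2$.
\item[$(ii)$] Let $H^*$ be Koszul. If $\gr L\cong Q(H^*)$, then the cohomology of $C^*(L)$ is isomorphic to $H^*$. If $L\cong Q(H^*)$, then $C^*(L)$ is formal.
\end{enumerate}
\end{prop}
\begin{proof}
For $(i)$, take an $A_\infty$-quasi-isomorphism $H^*\to C^*(L)$ inducing the identity. Its $n$-th component has degree $1-n$, so it restricts to the parts of positive degree and gives a quasi-isomorphism of bar constructions. The cohomology of the bar construction of $C^*(L)$ is the dual of $L$, placed in degree $0$. That of $H^*$ is $\bigoplus_i\mathrm{Tor}^{H^*}_{i,i+j}(\F,\F)$ in degree $j$, and this is dual to $Q(H^*)$ for $j=0$.

For $(ii)$, Koszulity says that the natural map $C^*(Q(H^*))\to H^*$ is a quasi-isomorphism. In general the powers of $I$ induce a multiplicative increasing filtration of $C^*(L)$, which is exhaustive and bounded below. The first page of its spectral sequence is $H^*$, with $H^n$ in filtration degree $n$. Hence there are neither differentials nor extension problems.
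\end{proof}

A {\it deformation} of $Q=Q(H^*)$ is a local algebra $L$ with an identification $\gr L=Q$. It is {\it trivial} if some isomorphism $Q\to L$ induces the identity on $\gr$. Any isomorphism $Q\to L$ can be brought to this form by a graded automorphism of $Q$. Hence Proposition \ref{prop:pos} gives:

\begin{cor}\label{cor:def}
If $H^*$ is Koszul and intrinsically formal, then every deformation of $Q(H^*)$ is trivial.\qed
\end{cor}

We need one more obstruction.

\begin{lemma}\label{lem:socle}
Let $H^*$ be a connected commutative graded $\F_2$-algebra. Suppose that there are nonzero $\chi\in H^1$ and $\alpha\in H^2$ with $\chi^2=0$ and $\alpha H^{>0}=0$. Then $H^*$ is not intrinsically formal.
\end{lemma}
\begin{proof}
Choose a linear form $\ell$ on $H^*$ which is supported in degree one and satisfies $\ell(\chi)=1$. Put $m_3(x,y,z)=\ell(x)\ell(y)\ell(z)\alpha$. This is a normalised Hochschild cocycle, since $\alpha H^{>0}=0$ and $\ell$ kills products of elements of positive degree. All composites of $m_3$ with itself vanish, since $\ell(\alpha)=0$. So the product and $m_3$ form a minimal $A_\infty$-structure, which is the minimal model of a differential graded algebra.

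If this algebra were formal, then $m_3$ would be the coboundary of a Hochschild $2$-cochain $f$. This would give
\[
\alpha=m_3(\chi,\chi,\chi)=\chi f(\chi,\chi)+f(\chi^2,\chi)+f(\chi,\chi^2)+f(\chi,\chi)\chi=0.\qedhere
\]
\end{proof}

\section{The Euler cocycle of a formal group}\label{sec:euler}

Throughout this section $G$ is a formal pro-$p$ group. By Proposition \ref{prop:pos} its cohomology is quadratic, and we may fix an identification $\F[[G]]=Q=Q(H^*(G))$ under which $g-1\equiv\bar g$ modulo $I^2$. We view the elements of $Q$ as measures on $G$, that is, as linear forms on the space $C(G)$ of continuous functions $G\to\F$. The group $G$ acts on functions and on measures by conjugation. Class functions are understood to be continuous.

Let $\vartheta$ be the derivation of $Q$ that multiplies $Q_n$ by $n$. The {\it Euler cocycle} is $c(g)=\vartheta(g)g^{-1}$. It satisfies
\[
c(gh)=c(g)+gc(h)g^{-1},\qquad c(g)\equiv g-1 \pmod{I^2}.
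\]
By the first formula, every class function $f$ gives a character
\[
P(f)\in H^1(G),\qquad P(f)(g)=\int f\,dc(g).
\]
Constants and characters have integral zero against the elements of $I^2$. So the second formula gives
\begin{equation}\label{eq:P}
P(1)=0,\qquad P(\chi)=\chi\quad\text{for all }\chi\in H^1(G).
\end{equation}

\begin{lemma}\label{lem:shapiro}
Let $U\subset G$ be a subgroup and let $\gamma\colon U\to C(G)$ be a $1$-cocycle. If $\gamma(b)(g)=0$ whenever $b$ and $g$ commute, then $\gamma$ is a coboundary.
\end{lemma}
\begin{proof}
The function $(b,g)\mapsto\gamma(b)(g)$ is locally constant, and its support is compact and contains no commuting pair. So $\gamma$ comes from a finite quotient of $G$ in which the hypothesis still holds. For finite $G$, decompose $G$ into $U$-orbits and apply Shapiro's lemma.
\end{proof}

\begin{prop}\label{prop:proj}
Let $U\subset G$ be a subgroup, let $f_1,\ldots,f_m$ be class functions on $G$, and let $\alpha_1,\ldots,\alpha_m\in H^1(U)$. Suppose that $\sum_if_i(g)\alpha_i(b)=0$ whenever $g\in G$ and $b\in U$ commute. Then
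\[
\sum_iP(f_i)|_U\,\alpha_i=0\quad\text{in }H^2(U).
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:shapiro} there is a $u\in C(G)$ with $bu-u=\sum_i\alpha_i(b)f_i$ for all $b\in U$. Put $v(b)=\int bu\,dc(b)$. The cocycle identity for $c$ gives
\[
v(bb')=\int bb'u\,dc(b)+v(b')=v(b)+v(b')+\sum_iP(f_i)(b)\alpha_i(b').\qedhere
\]
\end{proof}

\begin{cor}\label{cor:local}
Let $U\subset G$ be a subgroup which contains the centraliser of each of its nontrivial elements. Assume that no nonzero class in $H^1(U)$ annihilates $H^1(U)$. If a class function $f$ agrees on $U$ with a character of $G$, then $P(f)=f$ on $U$.
\end{cor}
\begin{proof}
By \eqref{eq:P} we may assume $f|_U=0$. Proposition \ref{prop:proj} then gives $P(f)|_U\,\alpha=0$ for all $\alpha\in H^1(U)$.
\end{proof}

\begin{cor}\label{cor:inv}
Every involution $s\in G$ satisfies $\bar s\ne0$. If its centraliser has order $2$, then $P(f)(s)=f(s)$ for all class functions $f$ with $f(1)=0$.
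\end{cor}
\begin{proof}
Take the real regular representation of a finite quotient of $G$ in which $s$ survives. One of its Stiefel--Whitney classes of positive degree restricts nontrivially to $\langle s\rangle$. As $H^*(G)$ is generated in degree one, we get $\bar s\neq0$. Now apply Corollary \ref{cor:local} to $U=\langle s\rangle$.
\end{proof}

Let $\chi\in H^1(G)$ satisfy $\chi^2=0$, and let $T$ be a central variable. The substitution $v\mapsto v+\chi(v)T$ sends $r\in R$ to
\[
r+\big(r(\chi,-)+r(-,\chi)\big)T+r(\chi,\chi)T^2=r.
\]
It therefore defines a homomorphism $\delta_\chi\colon Q\to Q[[T]]$.

\begin{prop}\label{prop:D}
Let $q=p^2$. There is a derivation $D$ of $Q$, homogeneous of degree $q-1$, such that
\[
\delta_\chi(Dv)=Dv+\chi(v)T^q
\]
for all $v\in V$ and all $\chi\in H^1(G)$ with $\chi^2=0$.
\end{prop}
\begin{proof}
The map $g\mapsto g^q$ commutes with conjugation. So the push-forward $c'$ of $c$ along it is a cocycle, and $h\mapsto c'(h)h$ extends to a derivation $D'$ of $Q$. Since $c(h)$ has total mass zero,
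\[
c'(h)=\int(g^q-1)\,dc(h)(g)=\int(g-1)^q\,dc(h)(g)\in I^q.
\]
Hence $D'(I^2)\subset I^{q+1}$, and the component $D$ of $D'$ of degree $q-1$ satisfies
\[
D\bar h=\int\bar g^{\,q}\,dc(h)(g).
\]
Now $\delta_\chi(\bar g^{\,q})=\bar g^{\,q}+\chi(g)T^q$, and the claim follows from \eqref{eq:P}.
\end{proof}

The last two results of this section turn relations in $Q$ into relations in $G$.

\begin{prop}\label{prop:detect}
The alternating elements of $R$ lie in the closed span of the tensors \eqref{eq:torus}. For $p=2$, the space $R$ is the closed span of the tensors \eqref{eq:torus} and \eqref{eq:klein}.
\end{prop}
\begin{proof}
A continuous linear form on $V\hot V$ is an element $\beta\in H^1(G)\otimes H^1(G)$, which we regard as a function on $G\times G$. Assume that $\beta$ kills the tensors \eqref{eq:torus}, and put $\omega(g,h)=\beta(g,h)-\beta(h,g)$. Lemma \ref{lem:shapiro} gives $u\in C(G)$ with
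\[
u(h^{-1}gh)-u(g)=\omega(g,h).
\]
Replacing $(g,h)$ by $(gh,g)$ yields $u(hg)-u(gh)=\omega(h,g)$. So the function $\beta'(g,h)=\beta(g,h)-u(gh)$ is symmetric.

View $r\in R\subset Q_1\hot Q_1$ as a measure on $G\times G$. Its push-forward under multiplication is zero, so $\beta(r)=\int\beta'\,dr$. If $r$ is alternating, then it kills all functions $f(g)f(h)$. These span the symmetric functions, so $\beta(r)=0$. This proves the first claim.

Now let $p=2$, and assume that $\beta$ also kills the tensors \eqref{eq:klein}. Then $\beta'(g,g)$ depends only on $g^2$. It is invariant under conjugation, because $\omega(g^2,h)=0$. The resulting continuous function on the closed set of squares extends to a class function $w$ on $G$. The function $\beta'(g,h)+w(gh)$ is symmetric and vanishes on the diagonal, so it is a sum of functions $f(g)f'(h)+f'(g)f(h)$. Every $r\in R$ is symmetric and therefore kills it. Hence $\beta(r)=0$ for all $r\in R$.
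\end{proof}

\begin{lemma}\label{lem:centre}
If a nonzero $z\in V$ is central in $Q$, then $G$ has a central element outside $\Phi(G)$.
\end{lemma}
\begin{proof}
Choose $\chi\in H^1(G)$ with $\int\chi\,dz=\chi(z)\ne0$. Consider a finite quotient of $G$ through which $\chi$ factors. The image of $z$ is an invariant measure on it, so every non-central conjugacy class has measure zero. Hence $\chi$ is nonzero on the centre of this quotient. By compactness it is nonzero on the centre of $G$.
\end{proof}

\section{Groups with intrinsically formal cohomology}\label{sec:intrinsic}

\begin{prop}\label{prop:ore}
Let $G$ be a pro-$p$ group such that $H^*(G)$ is intrinsically formal. If $\chi,\psi\in H^1(G)$ satisfy $\chi^2=\psi^2=0$, then $\chi\psi=\xi^2$ for some $\xi\in H^1(G)$.
\end{prop}
\begin{proof}
The group $G$ is formal, so Section \ref{sec:euler} applies. Suppose that the claim fails. The squares $\xi^2$ form a subspace of $H^2(G)$, so there is an alternating $r\in R$ with $r(\chi,\psi)\ne0$. Choose $t\in V$ with $\chi(t)=1$, and put
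\[
Q'=\{a\in Q\mid\delta_\chi(a)=a\}.
\]
This is a closed graded subalgebra, whose part of degree one is $W=\ker\chi$.

We first show that
\begin{equation}\label{eq:slice}
Q_n=\bigoplus_{j=0}^n Q'_{n-j}t^j.
\end{equation}
For nonzero $a\in Q_n$ write $\delta_\chi(a)=\sum_{j\le m}a_jT^j$ with $a_m\neq0$. Applying $\delta_\chi$ with the variable $T$ and then with $T'$ is the same as applying it with $T+T'$. The coefficients of $T^m$ show that $a_m\in Q'$. Then $\delta_\chi(a-a_mt^m)$ has smaller degree in $T$, and induction shows that the sum in \eqref{eq:slice} is $Q_n$. The sum is direct because, for $b_j\in Q'$, the coefficient of $T^m$ in $\delta_\chi(\sum_{j\le m}b_jt^j)$ is $b_m$.

The derivation $[t,-]$ preserves $Q'$, since $T$ is central. Extend the derivation $D$ of Proposition \ref{prop:D} to $Q[[T]]$ by $D(T)=T^q$. Then $\delta_\chi D=D\delta_\chi$ on $V$, and hence on $Q$. So $D$ also preserves $Q'$. We may therefore form the completed Ore extension
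\[
L=\prod_{j\ge0}Q'\tau^j,\qquad \tau a-a\tau=[t,a]+D(a)\quad(a\in Q').
\]
Filter $L$ by total degree, with $\tau$ of degree one. Since $D$ raises degrees by $q-1\ge2$, it follows from \eqref{eq:slice} that the associated graded algebra is $Q$. As $Q$ is generated in degree one, this filtration is the one by powers of the augmentation ideal. So $L$ is a deformation of $Q$.

Write $r=t\wedge w+r'$ with $w\in W$ and $r'\in W\hot W$ alternating. Then $\psi(w)=r(\chi,\psi)\neq0$. Let $\mu(r')$ be the image of $r'$ under multiplication in $Q'$. We have $[t,w]=-\mu(r')$, so in $L$
\[
D(w)=[\tau,w]+\mu(r').
\]
The right-hand side lies in the closed span of the commutators. Hence every homomorphism $L\to\F[[T]]$ kills $D(w)$.

On the other hand, the composite of $\delta_\psi$ with the augmentation is a graded homomorphism $Q\to\F[[T]]$ sending $D(w)$ to $\psi(w)T^q$. By Corollary \ref{cor:def} the deformation $L$ is trivial. So some homomorphism $L\to\F[[T]]$ sends $D(w)$ to $\psi(w)T^q$ modulo $T^{q+1}$. This is a contradiction.
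\end{proof}

In the next two statements $G$ is a formal pro-$2$ group with a Wu class $\rho$. We write $H^*=H^*(G)$ and
\[
J=\{\chi\in H^1\mid\chi^2=0\}=\{\chi\in H^1\mid\rho\chi=0\}.
\]

\begin{lemma}\label{lem:split}
Let $\psi\in H^1$.
\begin{enumerate}
\item[$(i)$] If a class function $f$ vanishes on $\ker\rho$, then $P(f)\psi=\rho P(f\cdot\psi)$.
\item[$(ii)$] We have $\psi\equiv P(\rho\cdot\psi)$ modulo $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ and $h$ commute. Lemma \ref{lem:wu}$(i)$ gives
\[
f(g)\psi(h)+f(g)\psi(g)\rho(h)=0,\qquad (1+\rho(g))\psi(g)\rho(h)=0.
\]
Apply Proposition \ref{prop:proj} with $U=G$. The first identity yields $(i)$. The second yields $(\psi+P(\rho\cdot\psi))\rho=0$, which is $(ii)$.
\end{proof}

\begin{prop}\label{prop:boolean}
If $JH^1=0$, then $G$ is real projective.
\end{prop}
\begin{proof}
Lemma \ref{lem:split} gives $\chi\psi=P(\rho\cdot\chi)\psi=\rho P(\rho\cdot\chi\cdot\psi)$ for all $\chi,\psi\in H^1$. Hence multiplication by $\rho$ is a bijection from $B=H^1/J$ onto $H^2$. Define a product $\circ$ on $B$ by $\rho(\chi\circ\psi)=\chi\psi$. It is commutative, it has the unit $\rho$, and $\chi\circ\chi=\chi$. By Lemma \ref{lem:split}$(i)$,
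\[
(\chi\circ\psi)\circ\xi=P(\rho\cdot\chi\cdot\psi\cdot\xi)\quad\text{in }B.
\]
This is symmetric in $\chi,\psi,\xi$, so $\circ$ is associative and $B$ is a Boolean ring.

If $B=0$, then $H^2=0$ and $G$ is free. Otherwise a splitting $H^1\cong J\oplus B$ identifies the algebras $H^*$ and $J_*\sqcap B_*$ in degrees $\le2$. Both are quadratic, so they are isomorphic. Now apply Theorem \ref{thm:PQ}$(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}$(i)$ and $(ii)$]
One direction of each claim follows from Theorem \ref{thm:PQ}. Assume that $H^*=H^*(G)$ is intrinsically formal, and hence quadratic. For odd $p$ all squares of classes of degree one vanish. So Proposition \ref{prop:ore} gives $H^2=0$, and $G$ is free.

Let $p=2$ and let $\rho$ be a Wu class. By Proposition \ref{prop:ore}, the product of two elements of $J$ lies in $\rho H^1$. By Lemma \ref{lem:split}, every element of $H^1$ is congruent modulo $J$ to a class which multiplies $H^1$ into $\rho H^1$. Therefore $H^2=\rho H^1$, and so $JH^2=0$. Thus every product $\chi\psi$ with $\chi\in J$ and $\psi\in H^1$ annihilates $H^{>0}$. Lemma \ref{lem:socle} forces all these products to vanish, and Proposition \ref{prop:boolean} applies.
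\end{proof}

\section{Groups all of whose subgroups are formal}\label{sec:her}

We begin with the obstruction that drives the classification. It comes from the continuity of the Euler cocycle.

\begin{prop}\label{prop:bad}
Let $A=\Z_p^2$, or let $p=2$ and $A=\Z/2\times\Z/2$. Then $A*\Z_p$ has a subgroup which is not formal.
\end{prop}
\begin{proof}
We choose subgroups $A_n\subset A$ for $n\ge1$, and a function $f\in C(A)$ whose restriction to each $A_n$ is a character. If $A=\Z_p^2$, let $A_n=A^p$, and let $f$ extend a nonzero character of $A^p$. In the other case let $A_n$ run periodically through the three subgroups of order $2$, and let $f$ be the indicator function of $A\setminus\{1\}$. In both cases no character of $A$ agrees with $f$ on $\bigcup_nA_n$.

Let $t$ generate the free factor $\Z_p$. Put $t_n=t^{p^n}$ and $U_n=t_nA_nt_n^{-1}$, and let $G$ be generated by $A$ and all the $U_n$. Let $\pi\colon G\to A$ be the restriction of the retraction that kills $t$.

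The natural map from $A*\Z_p$ to the wreath product $A\wr\Z/p^{n+1}$ sends $G$ into the base group. The coordinate with index $p^n$ gives a homomorphism $\pi_n\colon G\to A$. It agrees with $\pi$ on $G\cap t_nAt_n^{-1}$, and it kills $A$ and all $U_m$ with $m\neq n$. So its image is $A_n$, and $G\cap t_nAt_n^{-1}=U_n$. In a free pro-$p$ product, a free factor contains the centralisers of its nontrivial elements \cite[Theorem 9.1.12]{RZ}. Hence $U_n$ contains the centralisers in $G$ of its nontrivial elements.

Suppose that $G$ is formal, and put $\xi=P(f\circ\pi)$. On $U_n$ the class function $f\circ\pi$ agrees with the character $f\circ\pi_n$. Corollary \ref{cor:local} gives $\xi(t_nat_n^{-1})=f(a)$ for $a\in A_n$. Each $A_n$ occurs infinitely often and $t_n\to1$. So the character $\xi$ agrees with $f$ on $\bigcup_nA_n$, a contradiction.
\end{proof}

The next proof excludes certain configurations of commuting elements. This is in the spirit of the study of right-angled Artin pro-$p$ groups in \cite{SZ}, though here no presentation of the group is given.

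\begin{thm}\label{thm:oriented}
Let $G$ be a pro-$p$ group all of whose subgroups are formal. If $p=2$, assume that $0$ is a hereditary Wu class. Then $G=Z\times S$, where the centre $Z$ of $G$ is torsion-free and $S$ is free.
\end{thm}
\begin{proof}
For every subgroup $M$, the algebra $H^*(M)$ is generated by classes of degree one and square zero. So $G$ is torsion-free, and $R(M)$ consists of alternating forms.

\smallskip
{\it Step 1. Two non-commuting elements $g,h$ generate a free group of rank $2$.} Let $M=\langle g,h\rangle$. If $R(M)\neq0$, then it contains $\bar g\wedge\bar h$, and $\F[[M]]=Q(H^*(M))$ is commutative. So $R(M)=0$ and $H^2(M)=0$.

It follows that centralisers are closed under roots: if $g^m$ commutes with $h$ for some nonzero $m\in\Z_p$, then so does $g$.

\smallskip
{\it Step 2. If $A\cong\Z_p^2$ is a subgroup, then every $g\in G$ commutes with a nontrivial element of $A$.} We may assume that $M=\langle A,g\rangle$ is not abelian. It is not free, so $\dim V(M)=3$ by Step 1. If $\dim R(M)=1$, then $A*\Z_p\to M$ is an isomorphism by Lemma \ref{lem:iso}. This contradicts Proposition \ref{prop:bad}.

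So $\dim R(M)\geq2$. In dimension $3$ every alternating tensor is decomposable, and two distinct planes meet in a line. Hence $R(M)$ contains $z\wedge x$ and $z\wedge y$ for some basis $x,y,z$ of $V(M)$. By Lemma \ref{lem:centre}, the group $M$ has a central element $h\notin\Phi(M)$. Complete $h$ to a generating set of $M$ by two further elements. By Step 1 they generate a free group $S'$ of rank $2$, so $M=\langle h\rangle\times S'$. The image of $A$ in $S'$ is procyclic, and hence $A\cap\langle h\rangle\ne1$.

\smallskip
{\it Step 3. Every subgroup $A\cong\Z_p^2$ meets $Z$ nontrivially.} By Steps 1 and 2, each $A\cap C_G(g)$ is either $A$ or a direct factor of rank one. If the claim fails, then there are $g,h\in G$ with
\[
A\cap C_G(g)=\langle a\rangle,\qquad A\cap C_G(h)=\langle b\rangle,\qquad\langle a\rangle\cap\langle b\rangle=1.
\]
The abelian group $\langle a,g\rangle$ is not procyclic, since all roots of $a$ commute with $b$ and $g$ does not. By Step 2 it contains an element $g'=a^ig^j\neq1$ that commutes with $h$. Necessarily $j\ne0$, so $g'$ does not commute with $b$.

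The groups $\langle a,h\rangle$ and $\langle b,g'\rangle$ are thus free of rank $2$, and they centralise each other. So they generate their direct product. Then $hg'$ commutes with no nontrivial element of $\langle a,b\rangle\cong\Z_p^2$, contrary to Step 2.

\smallskip
{\it Step 4. The centre has a free complement.} By Zorn's lemma and compactness there is a minimal subgroup $S$ with $SZ=G$. Minimality gives $S\cap Z\subset\Phi(S)$. Suppose that $H^2(S)\ne0$. By Proposition \ref{prop:detect} there is a subgroup $A\cong\Z_p^2$ of $S$ such that $A/A^p$ injects into $V(S)$. The group $A\cap Z$ is nontrivial and closed under roots in $A$. So it is not contained in $A^p$, and hence not in $\Phi(S)$. This is a contradiction.

Thus $S$ is free. The centre of a free pro-$p$ group meets its Frattini subgroup trivially unless the group is $\Z_p$. If $S$ were procyclic, then $G$ would be abelian, and $S=1$ by minimality. In all cases $S\cap Z=1$.
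\end{proof}

\begin{thm}\label{thm:hergroups}
Let $G$ be a pro-$p$ group. If $p=2$, assume that it has a hereditary Wu class. Then all subgroups of $G$ are formal if and only if $G$ is of one of the types $(a)$, $(b)$, $(c)$ of Theorem \ref{thm:hereditary}.
\end{thm}
\begin{proof}
We first check that the list is closed under subgroups. This is clear for type $(a)$. A subgroup of a group of type $(b)$ is a central extension of a free group by a torsion-free group, and such an extension splits. A subgroup of $K$ is torsion-free abelian or isomorphic to $K$.

Groups of type $(a)$ are formal by Theorem \ref{thm:PQ}. For type $(b)$ we have $\F[[G]]=\F[[x_i]]\hot\F\langle\!\langle y_j\rangle\!\rangle$. This is the completed quadratic dual of the tensor product of an exterior algebra and an algebra concentrated in degrees $\le1$. For type $(c)$ we have $\F[[K]]=\F\langle\!\langle x,y\rangle\!\rangle/(x^2+y^2)$, which is dual to the complete intersection $\F[\xi,\eta]/(\xi\eta,\xi^2+\eta^2)$. All these algebras are Koszul, so the groups are formal by Proposition \ref{prop:pos}.

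Conversely, let all subgroups of $G$ be formal. By Theorem \ref{thm:oriented} we may assume that $p=2$ and that the hereditary Wu class $\rho$ is nonzero. The same theorem gives $N:=\ker\rho=Z\times S$, where $Z$ is the centre of $N$. By Lemma \ref{lem:wu} we may assume that $N$ is not free. Then $Z\ne1$ and $N$ is not procyclic. We fix $g\in G\setminus N$ and show that $G\cong K$.

Suppose that $g$ centralises $Z$. Then so does every $h\in G\setminus N$, and Lemma \ref{lem:wu} gives $Z\subset\langle h^2\rangle$. Since $Z\neq1$ and $N/Z$ is torsion-free, we get $h^2\in Z$. So all elements of $G/Z$ outside $N/Z$ are involutions, and $N/Z\cong S$ is abelian. Then $N=Z$ is procyclic, a contradiction.

Hence $y=z^{-1}gzg^{-1}\neq1$ for some $z\in Z$. Since $g^2\in N$, we have $gyg^{-1}=y^{-1}$. Replacing $y$ by a root in $Z$, we may assume that $y$ is not a square in $N$. Take any $n\in N\setminus\langle y\rangle$, so that $\langle y,n\rangle\cong\Z_2^2$. Put $M=\langle y,g,n\rangle$.

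Suppose that $\bar y,\bar g,\bar n$ form a basis of $V(M)$, with dual basis $\eta,\rho,\nu$. As $(yg)^2=g^2$, the space $R(M)$ contains
\[
r_1=\bar y\wedge\bar n,\qquad r_2=\bar g\otimes\bar g+(\bar y+\bar g)\otimes(\bar y+\bar g).
\]
Apply Lemma \ref{lem:split} to $M$, and put $\xi=P(\rho\cdot\eta)$. By part $(i)$ we have $\xi\nu\in\rho H^1(M)$. Since $r_1(\rho,-)=0$, this gives $\xi(y)=r_1(\xi,\nu)=0$. By part $(ii)$ we have $\rho\xi=\rho\eta$, which gives $\xi(y)=r_2(\rho,\xi)=r_2(\rho,\eta)=1$. This contradiction shows that $\dim V(M)=2$.

Let $\chi,\chi'$ be the basis of $H^1(M)$ with $\chi+\chi'=\rho$. The Wu relation gives $\chi\chi'=0$. The group $M$ is not real projective, since it contains $\Z_2^2$. By Proposition \ref{prop:boolean}, some class of square zero does not annihilate $H^1(M)$. This class can only be $\rho$, so $\chi^2=\chi'^2\neq0$. Thus $R(M)$ is spanned by one form, which has rank $2$ and is not alternating. By Proposition \ref{prop:detect} this form is $\bar a\otimes\bar a+\bar b\otimes\bar b$ for some $a,b\in M$ with $a^2=b^2$. Lemma \ref{lem:iso} now gives
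\[
K\cong M=\langle x\rangle\rtimes\langle a\rangle,\qquad x=ba^{-1}.
\]
Here $x\in N$, because $\rho^2=0$ on $M$. The element $y$ is conjugate to its inverse, so it lies in $\langle x\rangle$. It is not a square in $N$, so it generates $\langle x\rangle$. Therefore $M=\langle y,g\rangle$. As $n$ was arbitrary, $G=\langle y,g\rangle\cong K$.
\end{proof}

\section{Groups all of whose subgroups have intrinsically formal cohomology}\label{sec:herint}

In this section we prove Theorem \ref{thm:groups}$(iii)$. For odd $p$ it follows from part $(i)$, so let $p=2$. Real projective groups have the stated property by Theorems \ref{thm:haran} and \ref{thm:PQ}. Kadeishvili's criterion \cite[Theorem 4.7]{ST} says that a connected graded algebra is intrinsically formal if $\mathrm{HH}^{n,2-n}=0$ for all $n\ge3$. The algebra $H^*(\Z/2\times\Z/2)=\F[\xi,\eta]$ has no Hochschild cohomology in degrees $n\geq3$, so $\Z/2\times\Z/2$ has the property too.

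For the rest of the section, $G$ is a pro-$2$ group all of whose subgroups have intrinsically formal cohomology.

\begin{lemma}\label{lem:ab}
Every abelian subgroup of $G$ is isomorphic to $1$, $\Z/2$, $\Z/2\times\Z/2$ or $\Z_2$. For every subgroup $M$, the space $R(M)$ is the closed span of the tensors $\bar s\otimes\bar s$, where $s$ runs through the involutions of $M$.
\end{lemma}
\begin{proof}
The group $\Z/4$ is not a subgroup, since its cohomology is not quadratic. Proposition \ref{prop:ore} excludes $\Z_2^2$. The completed group algebras of $\Z/2\times\Z_2$ and $(\Z/2)^3$ have the deformations
\[
\F[[x,y]]/(x^2+y^3),\qquad \F[[x,y,z]]/(x^2+xyz,\,y^2,\,z^2).
\]
These are nontrivial: the first is a domain, and the augmentation ideal of the second contains an element with nonzero square. So Corollary \ref{cor:def} excludes these two groups as well, and the first claim follows.

Consequently a nonzero tensor \eqref{eq:torus} comes from two commuting involutions $g,h$. It is the sum of $\bar s\otimes\bar s$ over $s=g,h,gh$. Next let $g^2=h^2\neq1$ and put $y=gh^{-1}$. The abelian group $\langle h^2,y\rangle$ is infinite, so it is isomorphic to $\Z_2$. Conjugation by $h$ fixes $h^2$ and inverts $y$. This forces $y=1$. The second claim now follows from Proposition \ref{prop:detect}.
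\end{proof}

\begin{lemma}\label{lem:four}
If $G$ contains $A\cong\Z/2\times\Z/2$, then $G=A$.
\end{lemma}
\begin{proof}
Suppose that $g\notin A$, and put $M=\langle A,g\rangle$. By Corollary \ref{cor:inv} the image $\bar A$ of $A$ in $V(M)$ has dimension $2$, so $\dim V(M)=3$. Let $Y$ be the set of vectors in $V(M)\setminus\bar A$ that are images of involutions.

Assume $|Y|\le1$. By Lemmas \ref{lem:ab} and \ref{lem:iso}, we have $M\cong A*\Z_2$ if $Y$ is empty, and $M\cong A*\Z/2$ otherwise. By the Kurosh theorem for open subgroups, $A*\Z/2$ contains $A*A$, which contains $A*A*A*A$. The last group contains $A*\Z_2$ (see \cite[Section 9.1]{RZ}). Both cases therefore contradict Proposition \ref{prop:bad}.

So $Y$ contains $v$ and $v+a$ for some nonzero $a\in\bar A$. Then
\[
v\wedge a=v\otimes v+a\otimes a+(v+a)\otimes(v+a)\in R(M),
\]
and $a$ is central in $Q(H^*(M))$. By Lemma \ref{lem:centre}, the group $M$ has a central element $z\ne1$. By Lemma \ref{lem:ab} we have $z\in A$, and then $\langle z,h\rangle$ has exponent $2$ for every $h\in M$. So $M\cong(\Z/2)^3$, contrary to Lemma \ref{lem:ab}.
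\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:groups}$(iii)$]
By the two lemmas we may assume that all involutions of $G$ have centralisers of order $2$. Let $X\subset V\setminus\{0\}$ be the set of their images. Then $X\cup\{0\}$ is compact, and
\[
Q=Q(H^*(G))=\widehat T(V)/(v^2\mid v\in X).
\]
A continuous function on $X\cup\{0\}$ that vanishes at $0$ extends continuously to $V$. By Corollary \ref{cor:inv} it is therefore the restriction of a class in $H^1(G)$.

If $X$ is compact, choose $\rho$ with value $1$ on $X$. It is a Wu class by Lemma \ref{lem:ab}, and $G$ is real projective by Theorem \ref{thm:groups}$(ii)$. We assume that $X$ is not compact and construct a nontrivial deformation of $Q$. By Corollary \ref{cor:def} this will finish the proof.

Choose distinct $a,b\in X$, with disjoint compact open neighbourhoods $X_a,X_b$ in $X$. Let $\alpha,\beta\in H^1(G)$ restrict to their indicator functions. The closure of $X'=X\setminus(X_a\cup X_b)$ contains $0$. Put $u=aba$, and let $L$ be the quotient of $\widehat T(V)$ by the relations
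\[
v^2\quad(v\in X_a\cup X_b),\qquad v^2+uv+vu\quad(v\in X').
\]
The space $H^1(G)$ is the directed union of the finite-dimensional subspaces $W$ that contain $\alpha,\beta$ and whose restrictions to $X$ are closed under pointwise products. The nonzero images of elements of $X$ in the dual $V_W$ of such a $W$ are linearly independent. Extend them to a basis. Consider the automorphism of $\widehat T(V_W)$ which adds $u$ to the basis vectors coming from $X'$ and fixes the others. It sends $v^2+uv+vu$ to $v^2+u^2$, and $u^2$ lies in the ideal $(a^2)$. So it takes the image of the ideal defining $L$ to the image of the ideal defining $Q$. It also induces the identity on $\gr$. Passing to the limit over $W$ gives $\gr L=Q$.

Suppose that $\sigma\colon Q\to L$ is a trivialisation. Define
\[
\phi\colon L\to\F\langle\!\langle a,b\rangle\!\rangle/(a^2,b^2),\qquad \phi(w)=\alpha(w)a+\beta(w)b\quad(w\in V).
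\]
Given $v\in X'$, choose $\xi\in H^1(G)$ that vanishes on $X_a\cup X_b$ and has $\xi(v)=1$. The formula $\phi'(w)=\phi(w)+\xi(w)(y+u)$ defines a homomorphism
\[
\phi'\colon L\to\F\langle\!\langle a,b,y\rangle\!\rangle/(a^2,b^2,y^2),
\]
and $\phi$ is $\phi'$ followed by the substitution $y\mapsto u$. The element $z=\phi'(\sigma v)$ has square zero and linear term $y$. Let $z_i$ be the part of $z$ involving exactly $i$ letters $y$. Then $z_0z_1=z_1z_0$. If $z_0$ were nonzero, its lowest homogeneous term would commute with $y$, which is impossible. Thus every word in $z$ involves $y$. It follows that
\[
\phi(\sigma v)\equiv u\pmod{I^4}\quad\text{for all }v\in X'.
\]
Letting $v$ tend to $0$ gives $u\in I^4$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:fields}

Let $F$ contain a primitive $p$-th root of unity. By the norm residue theorem \cite{Vo}, the mod $p$ cohomology of every algebraic extension of $F$ is generated in degree one. So it is trivial for the maximal $p$-extension, and the inflation
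\[
C^*(\Gamma_p(F),\F)\to C^*(\Gamma(F),\F)
\]
is a quasi-isomorphism. For $p=2$, the identity $(a)(a)=(-1)(a)$ of Kummer classes shows that $\rho=(-1)$ is a hereditary Wu class, both of $\Gamma_2(F)$ and of the Sylow $2$-subgroups of $\Gamma(F)$. For odd $p$ we put $\rho=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:groups} gives the equivalence of $(i)$ and $(ii)$. The kernel of $\rho$ in $\Gamma_p(F)$ is $\Gamma_p(F')$, whose second cohomology is the $p$-torsion of the Brauer group of $F'$. So $(iii)$ says that $\ker\rho$ is free. This is equivalent to $(ii)$, by Lemma \ref{lem:wu} if $p=2$ and by Theorem \ref{thm:haran} otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vcd}]
Virtual cohomological dimension $\le1$ passes to finite extensions, so the condition is necessary by \cite[Theorem 1.10]{PQ1}. Conversely, let $p\neq\operatorname{char}F$. The fixed field of a Sylow $p$-subgroup of $\Gamma(F(\sqrt{-1}))$ is a directed union of finite extensions $E/F$ that contain $\sqrt{-1}$ and the $p$-th roots of unity. Each has $H^2(E,\F_p)=0$ by Theorem \ref{thm:main}. Hence the Sylow subgroup is free. For $p=\operatorname{char}F$ it is always free. Thus $\mathrm{cd}(F(\sqrt{-1}))\le1$.
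\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hereditary}]
The condition is necessary by Theorem \ref{thm:hergroups}. It passes to algebraic extensions, so for the converse it suffices to show that $G=\Gamma_p(F)$ is formal. We show that $G$ is again of type $(a)$, $(b)$ or $(c)$.

Let $\Sigma$ be a Sylow $p$-subgroup of $\Gamma(F)$. It maps onto $G$. For a subgroup $M\subset G$, let $\Sigma_M$ be its preimage in $\Sigma$. This is a Sylow subgroup of the absolute Galois group of the fixed field of $M$. Hence
\begin{equation}\label{eq:inj}
H^*(M)\to H^*(\Sigma_M)\quad\text{is injective.}
\end{equation}
If $\Sigma$ has type $(a)$, take $M=\ker\rho$. Then $\Sigma_M$ is free, so $M$ is free and $G$ is real projective.

In the other two cases, all classes of positive degree in $H^*(\Sigma_M)$ are nilpotent. So $G$ is torsion-free by \eqref{eq:inj}, and we may assume that it is not abelian.

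Let $\Sigma=Z\times S$ have type $(b)$, and let $\bar Z$ be the image of $Z$ in $G$. Choose $M$ minimal with $M\bar Z=G$. Then $M\cap\bar Z\subset\Phi(M)$. So the characters of $M$, pulled back to $\Sigma_M$, factor through the free group $\Sigma_M/(\Sigma_M\cap Z)$. By \eqref{eq:inj} their products vanish. Hence $H^2(M)=0$. Thus $M$ is free and not abelian, and $G=\bar Z\times M$.

If $\Sigma\cong K$, then $G$ is generated by elements $x$ and $a$ of infinite order with $axa^{-1}=x^{-1}$. Conjugation by $a$ both fixes and inverts $\langle x\rangle\cap\langle a\rangle$. So this intersection is trivial, and $G\cong K$.

Finally, let $p=2$ and let $F$ be formally real. Then $\Sigma$ contains an involution, so only type $(a)$ is possible. By Lemma \ref{lem:wu} it occurs exactly when $\Sigma\cap\Gamma(F(\sqrt{-1}))$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pyth}]
Let $G=\Gamma_2(F)$. A real closure of $F$ at an ordering gives an involution $s\in G$, and the Kummer class $(a)$ has value $1$ at $s$ exactly when $a$ is negative. Sending the ordering to $\bar s$ embeds the compact space of orderings in $V\setminus\{0\}$. So the indicator function of an open and closed set of orderings extends to a continuous function $f$ on $V$ with $f(0)=0$. If $G$ is formal, write $P(f)=(a)$. By Lemma \ref{lem:wu} and Corollary \ref{cor:inv}, the element $a$ is negative exactly on the given set. This proves $(i)$.

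We have $(a)^2=0$ if and only if $a$ is a sum of two squares. So $J=0$ when $F$ is Pythagorean, and $(ii)$ follows from Proposition \ref{prop:boolean} and Theorem \ref{thm:PQ}.
\end{proof}

\end{document}
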